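\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\D{\mathbb D}
\def\B{\mathbb B}
\def\Sp{\mathbb S}
\def\T{\mathbb T}
\def\cD{\mathcal D}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dimM}{\overline{\dim}_M}

\begin{document}

\title[Zero sets and the critical index of cyclicity]
{Boundary zero sets and the critical index of cyclicity on the ball and the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
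Let $f$ be a bounded function in a Dirichlet-type space $\cD_\beta$ of the unit ball of $\mathbb C^n$, and suppose that $f$ is cyclic in the Hardy space. We prove that the invariant subspace generated by $f$ contains a power of every H\"older function in $\cD_\beta$ that vanishes on the boundary zero set of $f$. For H\"older multipliers, cyclicity therefore depends only on Hardy cyclicity and on the zero set. If $f\in\cD_n$ is continuous and cyclic in every $H^p$, its critical index is $n$ minus the Kor\'anyi dimension of the zero set, provided that the Hausdorff and Minkowski dimensions agree. A multiplier of the Drury--Arveson space whose zero set has Minkowski dimension less than one is cyclic if and only if it is cyclic in $H^2$. On the bidisk both principles fail: two H\"older functions can generate the same closed ideal of the bidisk algebra, have a zero set of Minkowski dimension zero, and have critical indices $1$ and $2$.
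\end{abstract}

\subjclass[2020]{47A16, 32A37, 46E22}
\keywords{Dirichlet-type spaces, Drury--Arveson space, cyclic vectors, critical index}

\maketitle

\section{Introduction and main results}

\subsection{Cyclicity in Dirichlet-type spaces}
Given a function $f$ in a Banach space of holomorphic functions, write $[f]$ for the closure of its polynomial multiples. The function is \emph{cyclic} when $[f]$ is the whole space. In the spaces below this amounts to $1\in[f]$.

Let $\B=\B_n$ be the unit ball of $\mathbb C^n$, $n\ge1$, let $\Sp$ be its boundary, and let $\sigma$ be normalized surface measure. For a holomorphic function with homogeneous expansion $f=\sum f_m$, put
\[
 \|f\|_\beta^2=\sum_{m\ge0}(m+1)^\beta\|f_m\|_{L^2(\sigma)}^2 .
\]
The functions of finite norm form the space $\cD_\beta(\B_n)$. The values $\beta=0$, $n-1$ and $n$ give the Hardy, Drury--Arveson and Dirichlet spaces. Replacing $\Sp$ by the torus $\T^2$ gives the spaces $\cD_\beta(\D^2)$ of \cite{BT}, in which $z_1^kz_2^l$ has weight $(k+l+1)^\beta$.

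Cyclicity passes from each space of a scale to the larger ones. A function that is cyclic for some $\beta\ge0$ is thus cyclic in $H^2$, and it has a \emph{critical index}
\[
 \beta_c(f)=\sup\{\beta\ge0: f\in\cD_\beta\text{ and $f$ is cyclic in }\cD_\beta\}.
\]
We study two questions. Once the Hardy space obstruction is absent, is cyclicity decided by the boundary zero set? Is $\beta_c$ given by the dimension of that set?

\subsection{Overview of the unit disc}
The cyclic vectors of $H^2(\D)$ are the outer functions. Brown and Shields \cite{BS} showed that a cyclic function in the Dirichlet space is outer and vanishes on the circle only on a set of capacity zero, and they conjectured the converse. Hedenmalm and Shields \cite{HS} proved it for continuous functions with countable zero set. El-Fallah, Kellay and Ransford \cite{EKR1,EKR2} treated generalized Cantor sets, also in the weighted spaces. For smooth outer functions, the ideal theorem of Taylor and Williams \cite{TW} implies that cyclicity depends only on the zero set.

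The conjecture was recently disproved by Chen, Fang and Guo \cite{CFG}. Malman \cite{Mal} then found a set of capacity zero that is the zero set both of a cyclic continuous function and of a noncyclic smooth outer function. Even in one variable, then, a positive answer to our questions requires some regularity of the function or of the set.

\subsection{Overview of the unit ball and bidisk}
Cyclic polynomials are now understood in both scales; see \cite{KV} for $\B_2$ and Sampat \cite{Sam} for all products of balls. Aleman, Perfekt, Richter, Sundberg and Sunkes \cite[Section~3]{APRSS} proved a comparison theorem on the ball: if $f$ has no zeros in $\B$ and \emph{extends holomorphically across the sphere}, then $[f]$ contains a power of every zero-free H\"older multiplier that vanishes on the boundary zeros of $f$. See also \cite{TZ1}. For closed ideals in the ball and bidisk algebras we refer to Hedenmalm \cite{Hed1,Hed2}.

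For fractal zero sets, Torkinejad Ziarati \cite{TZ2} constructed functions on $\B_2$ whose critical index is $2$ minus the Kor\'anyi dimension of the zero set. Beslikas and Torkinejad Ziarati \cite{BT} constructed functions on the bidisk with any critical index in $(0,2]$, equal to $2$ minus the Hausdorff dimension of the zero set. These functions are comparable to a power of the distance to their zero set. In \cite{APRSS} a similar lower bound comes from analyticity across the boundary. A general function obeys no such bound, and the outer factorization that replaces it in the disc is unavailable.

\subsection{Critical cyclicity and main results}
For $f\in H^\infty(\B)$, define the boundary zero set
\[
 Z(f)=\Big\{\zeta\in\Sp:\liminf_{z\to\zeta}|f(z)|=0\Big\}.
\]
Our first theorem answers the first question on the ball. It assumes neither continuity of $f$ nor a lower bound for $|f|$, and it applies to every multiplier.

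\begin{thm}\label{Main1}
Let $\beta>0$, and let $f\in\cD_\beta(\B_n)$ be bounded and cyclic in $H^2$. If $h\in\cD_\beta(\B_n)$ is H\"older continuous on $\overline\B$ and vanishes on $Z(f)$, then $h^N\in[f]$ for some $N$ depending only on $n$, $\beta$ and the H\"older exponent.
\end{thm}

If $h$ is a cyclic multiplier, so is $h^N$, and then $f$ is cyclic. In particular, \emph{two H\"older multipliers that are cyclic in $H^2$ and have the same zero set are either both cyclic or both noncyclic in $\cD_\beta$}. Likewise, if $Z(f)$ lies in the zero set of one of the cyclic polynomials classified in \cite{Sam}, then $f$ is cyclic in $\cD_\beta$ exactly when it is cyclic in $H^2$. By Malman's example, mere continuity of $h$ would not suffice.

Dimensions on $\Sp$ are taken with respect to the Kor\'anyi pseudodistance $d(z,w)=|1-\langle z,w\rangle|$, so that $\Sp$ has dimension $n$. Let $\mathcal N_t(E)$ be the least number of $d$-balls of radius $t$ covering $E$. We write $\dim_HE$ for the Hausdorff dimension, and
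\[
 \dimM E=\limsup_{t\to0}\frac{\log \mathcal N_t(E)}{\log(1/t)}
\]
for the upper Minkowski dimension.

\begin{thm}\label{Main2}
Let $\beta>0$, and let $f\in\cD_\beta(\B_n)$ be bounded.
\begin{enumerate}[\rm(a)]
\item If $\dimM Z(f)<n-\beta$ and $f$ is cyclic in $H^p$ for every $p<\infty$, then $f$ is cyclic in $\cD_\beta$.
\item If $\dimM Z(f)<1$ and $\mathcal N_t(Z(f))=O(t^{\beta-n})$, then $f$ is cyclic in $\cD_\beta$ if and only if it is cyclic in $H^2$.
\end{enumerate}
\end{thm}

For $n\geq2$ and $\beta=n-1$, part (b) says that \emph{a multiplier of the Drury--Arveson space with $\dimM Z(f)<1$ is cyclic if and only if it is cyclic in the Hardy space}. The threshold cannot be raised, since a continuous function with $\dim_HZ(f)>1$ is never cyclic there.

\begin{cor}\label{Cor}
Let $f\in\cD_n(\B_n)$ be continuous on $\overline\B$, with $Z(f)\neq\varnothing$. If $f$ is cyclic in $H^p$ for every $p<\infty$, then
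\[
 n-\dimM Z(f)\le\beta_c(f)\le n-\dim_HZ(f).
\]
If $Z(f)$ is Ahlfors regular of dimension $a<1$ and $f$ is cyclic in $H^2$, then $f$ is cyclic in $\cD_\beta$ if and only if $\beta\le n-a$.
\end{cor}

So the dimension formula observed in the examples of \cite{TZ2} is a general law on the ball. These results reduce cyclicity to a Hardy space condition, which we do not attempt to characterize. The condition in (a) holds, for instance, if $1/f\in H^\eps$ for some $\eps>0$, because then a suitable root of $f$ has its reciprocal in $H^p$. We do not know whether $p=2$ suffices in (a) when $\dimM Z(f)\ge1$.

On the bidisk, both questions have negative answers, even under a much stronger outerness assumption.

\begin{thm}\label{Main3}
There are a Cantor set $E\subset\T^2$ of Minkowski dimension zero and H\"older continuous functions $f,h\in\cD_2(\D^2)$, each with zero set $E$ in $\overline\D{}^2$, with the following properties.
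\begin{enumerate}[\rm(a)]
\item Each of $f$ and $h$ generates the closed ideal of all functions in the bidisk algebra that vanish on $E$. Both are cyclic in $H^p(\D^2)$ for every $p<\infty$.
\item Every power of $h$ is cyclic in $\cD_\beta(\D^2)$ for $\beta<2$.
\item The function $f$ is cyclic in $\cD_\beta(\D^2)$ for $\beta<1$, and is not cyclic for any $\beta>1$.
\end{enumerate}
In particular $\beta_c(h)=2$ and $\beta_c(f)=1$.
\end{thm}

\section{Preliminaries}

\subsection{Basics and notation}
Fix $\beta>0$ and put $s=\beta/2$. We write $A\lesssim B$ for an inequality up to a constant, and $A\asymp B$ when it holds in both directions. The letters $C,c$ denote positive constants that may change from line to line. Also, $\psi_r(z)=\psi(rz)$, $R=\sum z_j\partial/\partial z_j$, and $v$ is normalized volume measure on $\B$. For any integer $k>s$,
\begin{equation}\label{eq:norm}
 \|\psi\|_\beta^2\asymp|\psi(0)|^2+\int_\B|R^k\psi|^2(1-|z|)^{2k-\beta-1}\,dv .
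\end{equation}

We use the following facts about $d$ on $\overline\B$; see \cite[Section~5.1]{Rud}. The function $\sqrt d$ satisfies the triangle inequality, $d$ is $1$-Lipschitz in each variable, $d(z,w)\ge1-|w|$, and $|z-w|^2\le2d(z,w)$. Moreover, $\sigma\{\xi:d(z,\xi)\le t\}\lesssim t^n$. Hence
\begin{equation}\label{eq:vol}
 v\{w:d(z,w)\le t,\ 1-|w|\le\tau\}\lesssim t^n\tau,
 \qquad v\{w:d(z,w)\le t\}\lesssim t^{n+1}.
\end{equation}

For a nonempty compact set $E\subset\Sp$, let $\delta(z)=\min_{\xi\in E}d(z,\xi)$. Then $\delta(r\zeta)\asymp\delta(\zeta)+1-r$ for $\zeta\in\Sp$, and $\sigma\{\delta\le t\}\lesssim t^n\mathcal N_t(E)$.

\subsection{Tools for the proofs}
Let $W^s$ be the usual $L^2$ Sobolev space on $\Sp$. Holomorphic homogeneous polynomials are spherical harmonics, so $\cD_\beta=W^s\cap H^2$ with equivalent norms, and the Szeg\H o projection is bounded on $W^s$. We need Moser's estimates \cite[Chapter~13]{Tay}: smooth functions operate by composition on $W^s\cap L^\infty$, and
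\begin{equation}\label{eq:tame}
 \|\phi\psi\|_{W^s}\lesssim\|\phi\|_\infty\|\psi\|_{W^s}+\|\phi\|_{W^s}\|\psi\|_\infty .
\end{equation}
Repeatedly halving the exponent in \eqref{eq:tame} gives
\begin{equation}\label{eq:power}
 \|\phi^N\|_{W^s}\le CN^C\|\phi\|_\infty^{N-1}\|\phi\|_{W^s},\qquad N\ge1 .
\end{equation}
The same statements hold on $\T^2$. The next two lemmas therefore apply to both the ball and the bidisk.

\begin{lem}\label{lem:alg}
The space $\cD_\beta^\infty:=\cD_\beta\cap H^\infty$ is an algebra, and $qf\in[f]$ for all $q,f\in\cD_\beta^\infty$.
\end{lem}

\begin{proof}
The first claim is \eqref{eq:tame}. The functions $q_rf$ lie in $[f]$, are bounded in $\cD_\beta$, and converge pointwise to $qf$. Hence they converge weakly.
\end{proof}

In particular, a function in $\cD_\beta^\infty$ that is bounded away from zero is cyclic. The following deformation argument comes from \cite[Section~9.3]{EKMR} and is also used in \cite{BT}.

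\begin{lem}\label{lem:deform}
Let $\Theta$ be holomorphic with $\re\Theta\ge c>0$. Suppose that $\lambda\mapsto\Theta^{-\lambda}$ is a locally bounded map from $\{\re\lambda>0\}$ to $\cD_\beta$, and that $\Theta^{-\lambda}\to1$ in $\cD_\beta$ as $\lambda\downarrow0$. Then $\Theta^{-m}$ is cyclic for every $m>0$.
\end{lem}

\begin{proof}
The map is locally bounded and pointwise holomorphic, so it is holomorphic. By Lemma~\ref{lem:alg} it takes values in $[\Theta^{-m}]$ for real $\lambda>m$. By the identity theorem it does so for all $\lambda$. Let $\lambda\downarrow0$.
\end{proof}

If $F$ is holomorphic on $\B$ and $u=\re F>0$, the Schwarz--Pick lemma gives
\begin{gather}
 |F(w)|\le\frac{4d(z,w)^2}{(1-|z|^2)(1-|w|^2)}|F(z)|,\qquad
 \Big|\frac{d}{dr}F(rz)\Big|\le\frac{2u(rz)}{1-r},\label{eq:SP}\\
 \frac{t'}{2t}\le\frac{u((1-t')\zeta)}{u((1-t)\zeta)}\le\frac{2t}{t'},
 \qquad \zeta\in\Sp,\quad 0<t'\le t\le1.\label{eq:Har}
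\end{gather}
Finally, we use the weighted Bergman projection
\[
 P\psi(z)=(n+1)\int_\B\frac{(1-|w|^2)\psi(w)}{(1-\langle z,w\rangle)^{n+2}}\,dv(w).
\]
If $F$ is holomorphic and $(1-|w|^2)F$ is integrable, then $PF=F$ and $P\overline F=\overline{F(0)}$; see \cite[Section~7.1]{Rud}.

\section{Proof of Theorem~\ref{Main1}}

The proof has three parts. We first show that a bounded zero-free function can be made regular near a boundary point by a factor that is smooth away from that point. Next we use this to bound any functional annihilating $[f]$ in terms of the distance to $Z(f)$. Cyclicity in the Hardy space enters only in the last part.

\subsection{Localizing a zero-free function}
In the disc, the following lemma is proved by cutting the Herglotz measure in two. In the ball, cutting produces an unbounded error. We dominate this error by a radial integral of $F$, which again has positive real part. After three rounds only a bounded error remains. Write $e_1=(1,0,\dots,0)$.

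\begin{lem}\label{lem:split}
Let $F$ be holomorphic on $\B$, with $\re F>0$ and $F(0)=1$. There is a holomorphic function $G$ such that
\begin{enumerate}[\rm(i)]
\item $\re(F-G)\ge-C$ on $\B$;
\item for each $j\geq0$, the derivatives of $G$ of order $j$ are bounded by $C_j$ on $\{\re z_1\le0\}$;
\item the same bounds hold for $F-G$ on $\{\re z_1\ge7/8\}$, and $(F-G)(e_1)=0$.
\end{enumerate}
The constants $C$ and $C_j$ do not depend on $F$.
\end{lem}

\begin{proof}
Set $F_0=F$ and
\[
 F_{j+1}(z)=\int_0^1(1-r)^{-1/2}F_j(rz)\,dr,\qquad j=0,1,2 .
\]
These functions have positive real part. From $|F_0|\le2/(1-|z|)$ we obtain successively
\[
 |F_1|\lesssim(1-|z|)^{-1/2},\qquad |F_2|\lesssim\log\frac e{1-|z|},\qquad |F_3|\lesssim1 .
\]

Choose smooth functions $\chi_0,\chi_1,\chi_2$ of $\re z_1$, with values in $[0,1]$, as follows. Let $\chi_0=0$ for $\re z_1\le2/5$ and $\chi_0=1$ for $\re z_1\ge3/5$. Let $\chi_1$ and $\chi_2$ be supported in $1/4<\re z_1<3/4$, with $\chi_{j+1}=1$ on a neighborhood of $\supp\nabla\chi_j$. Put $\chi_3=1$ and
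\[
 T_j=P(\chi_jF_j)-\chi_jF_j,\qquad j=0,1,2 .
\]
Since $|\chi_j(w)-\chi_j(z)|\lesssim d(z,w)^{1/2}$,
\[
 |T_j(z)|\lesssim\int_\B\frac{(1-|w|)|F_j(w)|}{d(z,w)^{n+3/2}}\,dv(w).
\]
Split the integral into the regions $t<d(z,w)\le2t$, with $t=1,\frac12,\frac14,\dots$. For $w$ in such a region and $1-t\le r\le1-t/2$, we have $d(rz,w)\le3t$ and $1-|rz|\ge t/2$. Thus \eqref{eq:SP} gives $(1-|w|)|F_j(w)|\lesssim t|F_j(rz)|$. By \eqref{eq:vol}, the region contributes at most $Ct^{1/2}|F_j(rz)|$. Average over $r$ and sum over $t$. The second inequality in \eqref{eq:SP} and Fubini's theorem then give
\[
 |T_j(z)|\lesssim\int_0^1(1-r)^{-1/2}|F_j(rz)|\,dr\le2F_j(0)+4\re F_{j+1}(z).
\]

Suppose now that $z$ is at a fixed positive distance from $\supp\nabla\chi_j$. Then $\chi_j$ equals a constant $c$ on a ball of fixed radius about $z$, and $T_j=P((\chi_j-c)F_j)$ near $z$. The kernel is not singular in this integral, and $(1-|w|)|F_j(w)|\lesssim1$. So all derivatives of $T_j$ are uniformly bounded at such points. Altogether, there is a constant $A$ such that
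\[
 |T_j|\le A\,(1+\chi_{j+1}\re F_{j+1}),\qquad j=0,1,2 .
\]

Define $G=P(\chi_0F_0)-AP(\chi_1F_1)-A^2P(\chi_2F_2)$. Then
\[
 F-G=(1-\chi_0)F_0+(A\chi_1F_1-T_0)+A(A\chi_2F_2+T_1)+A^2T_2 .
\]
Its real part is at least $-A-A^2-A^3(1+\re F_3)$, which proves (i). The function $-T_0+AT_1+A^2T_2$ equals $-G$ on the set in (ii) and equals $F-G$ on the set in (iii). This gives the derivative bounds. Adding a bounded constant to $G$, we arrange that $(F-G)(e_1)=0$.
\end{proof}

For the rest of this section, $f\in\cD_\beta^\infty$ has no zeros in $\B$ and is normalized so that $\|f\|_\infty<1$. We put $u=-\log|f|$ and $E=Z(f)$. By the remark after Lemma~\ref{lem:alg}, we may assume that $E\ne\varnothing$.

\begin{lem}\label{lem:q}
Let $\zeta\in\Sp$, $0<\rho\le1/2$ and $\Lambda\ge\max\{\log(e/\rho),u((1-\rho)\zeta)\}$. There is a holomorphic function $q$ on $\B$ such that
\begin{enumerate}[\rm(i)]
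\item $|fq|\le e^{C\Lambda}$ on $\B$;
\item the derivatives of $q$ of order $j\ge0$ are bounded by $e^{C_j\Lambda}$ on $\{d(z,\zeta)>2\rho\}$;
\item on $\{d(z,\zeta)\le c\rho\Lambda^{-2}\}$, the function $fq$ is smooth up to the boundary and $|1-fq|\le1/3$.
\end{enumerate}
The constants do not depend on $\zeta,\rho,\Lambda$. If $\delta(\zeta)>2\rho$, then $q$ is bounded.
\end{lem}

\begin{proof}
Assume that $\zeta=e_1$, put $r=1-\rho$, and consider the automorphism
\[
 \varphi(w)=\Big(\frac{w_1+r}{1+rw_1},\frac{\sqrt{1-r^2}\,w'}{1+rw_1}\Big),\qquad w=(w_1,w').
\]
The number $c_0=e^{-\Lambda}/f(r\zeta)$ has modulus at most one. Hence $c_0f\circ\varphi=e^{-\Lambda F}$, where $\re F>0$ and $F(0)=1$. Take $G$ from Lemma~\ref{lem:split} and set $q=c_0\exp(\Lambda G\circ\varphi^{-1})$. Then $fq=\exp(-\Lambda(F-G)\circ\varphi^{-1})$, and (i) follows.

If $z=\varphi(w)$, then
\[
 1-z_1=\frac{\rho(1-w_1)}{1+rw_1},\qquad 1-w_1=\frac{(1+r)(1-z_1)}{1-rz_1}.
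\]
By the first identity, $d(z,\zeta)>2\rho$ forces $\re w_1<0$. The derivatives of $\varphi^{-1}$ of order $j$ are $O(\rho^{-j-1})$, so (ii) holds. By the second identity, $|w-e_1|^2\le4d(z,\zeta)/\rho$. For small $c$, this gives $\Lambda|(F-G)(w)|\le1/4$ on the set in (iii), which proves (iii).

If $\delta(\zeta)>2\rho$, then $f$ is bounded away from zero on $\{d(z,\zeta)\le2\rho\}$. So $q$ is bounded, by (i) and (ii).
\end{proof}

\subsection{Estimates for annihilators}
Let $L$ be a bounded linear functional on $\cD_\beta$ that vanishes on $[f]$. Write $L(\psi)=\langle\psi,g\rangle$ in the pairing of $L^2(\sigma)$, where $g\in\cD_{-\beta}\subset W^{-s}$. From now on, constants may depend on $f$ and $g$.

For $\zeta\in\Sp$ and $0<\tau\le1$, define
\[
 \kappa(z)=\frac{\tau}{\tau+1-\langle z,\zeta\rangle},\qquad
 c_N(\zeta,\tau)=\binom{N+n-1}{n-1}\tau^{-n}L(\kappa^{N+n}).
\]
Note that $|\kappa(z)|\le\min\{1,\tau/d(z,\zeta)\}$. Let $|x|<1$ and $\lambda=1+\tau(1-x)$. Then $\lambda-\langle z,\zeta\rangle=\tau(1-x\kappa)/\kappa$. Expanding the Szeg\H o kernel in powers of $x$, we find
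\begin{equation}\label{eq:series}
 \sum_{N\ge0}c_N(\zeta,\tau)x^N=L\big((\lambda-\langle\cdot,\zeta\rangle)^{-n}\big)
 =\lambda^{-n}\,\overline{g(\zeta/\overline\lambda)} .
\end{equation}
We have $\|g_r\|_{L^2(\sigma)}\lesssim(1-r)^{-s}$ and $\|g_r\|_\infty\lesssim(1-r)^{-s-n}$. On the circle $|x|=1-1/(N+2)$ we have $|\lambda|\ge1+\tau/(N+2)$. Cauchy's formula on this circle and Minkowski's inequality yield
\begin{equation}\label{eq:cN}
 \|c_N(\cdot,\tau)\|_{L^2(\sigma)}\lesssim\Big(\frac{N+1}\tau\Big)^{s},\qquad
 \|c_N(\cdot,\tau)\|_\infty\lesssim\Big(\frac{N+1}\tau\Big)^{s+n}.
\end{equation}

\begin{lem}\label{lem:qual}
As $r\to1$, the functions $g_r$ converge locally uniformly on $\Sp\setminus E$.
\end{lem}

\begin{proof}
Fix $\zeta_0\in\Sp\setminus E$. Lemma~\ref{lem:q} provides $q_0\in H^\infty$ such that $fq_0$ is smooth and nonzero near $\zeta_0$ in $\overline\B$. Let $\chi$ be a smooth function, equal to one near $\zeta_0$, with support so small that $f$ is bounded below on it and $\chi'=\chi/(fq_0)$ is smooth. By Moser's estimates, $\chi/f=\chi'q_0$ belongs to $W^s$. Its Szeg\H o projection $q$ therefore belongs to $\cD_\beta$. Furthermore,
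\[
 w(z):=q(z)-\frac{\chi(z)}{f(z)}
 =\int_\Sp\frac{\chi'(\xi)-\chi'(z)}{(1-\langle z,\xi\rangle)^n}\,q_0(\xi)\,d\sigma(\xi).
\]
The integrands are $O(d(z,\xi)^{1/2-n})$, hence uniformly integrable. So $w$ extends continuously to $\overline\B$, and $q\in\cD_\beta^\infty$.

For $\zeta\in\Sp$ close to $\zeta_0$, put $\phi=\big(1-f\cdot(q-w(\zeta))\big)\kappa$. Where $\chi=1$, the first factor equals $f\cdot(w(\zeta)-w)$. Thus $\|\phi\|_\infty\le1/2$ if $\tau$ is small enough, and one such $\tau$ works for all $\zeta$ near $\zeta_0$. Since $\phi^N-\kappa^N\in f\cD_\beta^\infty$, Lemma~\ref{lem:alg} and \eqref{eq:power} give
\[
 |L(\kappa^N)|=|L(\phi^N)|\lesssim N^C2^{-N},
\]
uniformly for these $\zeta$. Let $x\uparrow1$ in \eqref{eq:series}.
\end{proof}

We denote the limit, a continuous function on $\Sp\setminus E$, again by $g$. If $\psi\in W^s$ has support disjoint from $E$, then $\langle\psi,g\rangle=\int\psi\overline g\,d\sigma$.

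The proof of Lemma~\ref{lem:qual} gives no bound for $g$, since $|f|$ may be extremely small at points of $\Sp$ far from $E$. The next estimate involves $f$ only at an interior point. The price is the appearance of $g$ on the right-hand side, but only through its logarithm.

\begin{lem}\label{lem:quant}
Let $\zeta\in\Sp$, $0<\rho\le\delta(\zeta)/4$, and $B=\sup\{|g(\xi)|:\xi\in\Sp,\ d(\xi,\zeta)\le3\rho\}$. If
\[
 \Lambda\ge\max\{\log(e/\rho),\ u((1-\rho)\zeta),\ \log^+B\},
\]
then
\[
 |g(\zeta)|\le1+\sum_{N\le C\Lambda^2}|c_N(\zeta,\tau)|,\qquad \tau=c\rho\Lambda^{-2},
\]
where $C$ and $c$ do not depend on $\zeta,\rho,\Lambda$.
\end{lem}

\begin{proof}
Let $q$ be the bounded function of Lemma~\ref{lem:q}. Choose $\tau$ so that the set in part (iii) of that lemma is $\{d(z,\zeta)\le e\tau\}$. Off this set, $|\kappa|\le1/e$. Hence there is a positive integer $m\le C\Lambda$ such that
\[
 |(1-fq)\kappa^m|\le1/3\qquad\text{on }\B .
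\]
Put $\phi^{(r)}=(1-fq_r)\kappa^m\in\cD_\beta^\infty$. Take $\chi\in C^\infty(\Sp)$ with values in $[0,1]$, equal to $0$ where $d(\cdot,\zeta)\le5\rho/2$ and to $1$ where $d(\cdot,\zeta)\ge3\rho$, whose derivatives of order $j$ are $O(\rho^{-j})$. By Lemma~\ref{lem:q}(ii), $q_r\to q$ uniformly on $\supp\chi$. By the same estimate and \eqref{eq:tame}, for $r$ close to one,
\[
 \|\chi\phi^{(r)}\|_\infty\le2/5,\qquad \|\chi\phi^{(r)}\|_{W^s}\le e^{C\Lambda}.
\]
Also, $\|\kappa^i\|_{W^s}\le e^{C\Lambda}$ for $0\le i\le m$.

Write $N=mj+i$ with $0\le i<m$, and suppose that $j\ge1$. Since $\kappa^N-\kappa^i(\phi^{(r)})^j\in f\cD_\beta^\infty$,
\[
 L(\kappa^N)=\big\langle\kappa^i(\chi\phi^{(r)})^j,g\big\rangle
 +\int_\Sp(1-\chi^j)\kappa^i(\phi^{(r)})^j\,\overline g\,d\sigma .
\]
By \eqref{eq:tame} and \eqref{eq:power}, the first term has modulus at most $e^{C\Lambda}2^{-j}$. As $r\to1$, dominated convergence shows that the second term tends to a limit of modulus at most $3^{-j}B$. Therefore
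\[
 |L(\kappa^N)|\le e^{C\Lambda}2^{-N/m},
\]
and this also holds when $j=0$. As $\tau^{-n}\le e^{C\Lambda}$ and $m\le C\Lambda$, the sum of $|c_N(\zeta,\tau)|$ over $N>C\Lambda^2$ is at most one when $C$ is large. Let $x\uparrow1$ in \eqref{eq:series}.
\end{proof}

We now remove $B$ by an absorption argument in the spirit of Domar \cite{Dom}.

\begin{prop}\label{prop:key}
\begin{enumerate}[\rm(i)]
\item There is $M=M(n,\beta)$ such that $|g|\lesssim\delta^{-M}$ on $\Sp\setminus E$.
\item For $\eps>0$ and $0<t\le1$, let
\[
 X_{t,\eps}=\{\zeta\in\Sp:\ t<\delta(\zeta)\le2t,\ u((1-t)\zeta)\le t^{-\eps}\}.
\]
Then $\|g\|_{L^2(X_{t,\eps})}\le C_\eps\,t^{-s-(2+4s)\eps}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:Har}, we may take $\Lambda=C/\rho+\log^+B$ in Lemma~\ref{lem:quant}. With \eqref{eq:cN}, this gives
\begin{equation}\label{eq:self}
 |g(\zeta)|\lesssim\Lambda^2(\Lambda^4/\rho)^{s+n}\lesssim\rho^{-M_0}(1+B)^{1/2},
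\end{equation}
where $M_0=M_0(n,\beta)$. For $\eta>0$, the quantity
\[
 A_\eta=\sup_{\Sp\setminus E}\,(\sqrt\delta-\eta)_+^{4M_0}|g|
\]
is finite by Lemma~\ref{lem:qual}. Suppose that $x=\sqrt{\delta(\zeta)}-\eta>0$, and take $\rho=x^2/12$. The triangle inequality shows that $\sqrt\delta-\eta\ge x/2$ on $\{d(\cdot,\zeta)\le3\rho\}$. So $B\lesssim A_\eta x^{-4M_0}$, and \eqref{eq:self} gives $x^{4M_0}|g(\zeta)|\lesssim1+A_\eta^{1/2}$. Hence $A_\eta\lesssim1+A_\eta^{1/2}$, and $A_\eta$ is bounded independently of $\eta$. This proves (i), with $M=2M_0$.

For $\zeta\in X_{t,\eps}$, take $\rho=t/4$. Part (i) gives $\log^+B\lesssim\log(e/t)$, and \eqref{eq:Har} gives $u((1-\rho)\zeta)\le8t^{-\eps}$. We may therefore use the same $\Lambda=C_\eps t^{-\eps}$, and the same $\tau$, at every point of $X_{t,\eps}$. By Lemma~\ref{lem:quant} and the $L^2$ estimate in \eqref{eq:cN},
\[
 \|g\|_{L^2(X_{t,\eps})}\lesssim\Lambda^2(\Lambda^4/t)^s .\qedhere
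\]
\end{proof}

\subsection{End of the proof}
The function $\delta$ is $1$-Lipschitz. Mollifying the indicator of $\{\delta\le2t\}$, we obtain $\chi_t\in C^\infty(\Sp)$ with values in $[0,1]$, equal to $1$ where $\delta\le t$ and to $0$ where $\delta\ge3t$, whose derivatives of order $j$ are $O(t^{-j})$. Interpolation between Sobolev spaces of integer order gives
\begin{equation}\label{eq:chi}
 \|\chi_t\|_{W^s}\lesssim t^{-s}\sigma\{\delta\le3t\}^{1/2}.
\end{equation}

Let $f$ and $h$ be as in Theorem~\ref{Main1}. Being cyclic in $H^2$, the function $f$ has no zeros in $\B$. Let $L$ annihilate $[f]$. If $h$ has H\"older exponent $2\gamma$, then $|h|\lesssim\delta^\gamma$. Choose $N$ with $N\gamma\ge M$ and $(N-1)\gamma>s$. By \eqref{eq:power} and \eqref{eq:chi},
\[
 \|(\chi_th)^N\|_{W^s}\lesssim t^{(N-1)\gamma-s}\longrightarrow0 .
\]
By Proposition~\ref{prop:key}(i), $h^Ng$ is bounded on $\Sp\setminus E$. Hence, for $\psi\in\cD_\beta^\infty$,
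\[
 L(h^N\psi)=\lim_{t\to0}\int_\Sp(1-\chi_t^N)h^N\psi\overline g\,d\sigma
 =\int_{\Sp\setminus E}h^N\psi\overline g\,d\sigma .
\]
The right-hand side is continuous in $\psi$ for the norm of $H^2$. It vanishes when $\psi$ is a polynomial multiple of $f$, by Lemma~\ref{lem:alg}. These multiples approximate $1$ in $H^2$, so $L(h^N)=0$. The Hahn--Banach theorem gives $h^N\in[f]$. \qed

\begin{rem}
If $h$ is smooth on $\overline\B$ and vanishes to infinite order on $E$, the same proof works with $N=1$. Taking all $\beta$, we see that the closed ideal of $A^\infty(\B)$ generated by an $H^2$-cyclic function contains every function in $A^\infty(\B)$ that is flat on its zero set. For $n=1$ this is contained in \cite{TW}.
\end{rem}

\section{Proof of Theorem~\ref{Main2}}

We keep the notation of Section 3. In part (a) there need not be any H\"older function vanishing on $E$, so Theorem~\ref{Main1} does not apply. Instead we build functions that are close to $1$ and yet are small on the set not covered by Proposition~\ref{prop:key}(ii). Part (b) follows from Theorem~\ref{Main1} and a suitable choice of $h$.

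\subsection{Proof of part (a)}
Choose $b>\beta$ such that $\sigma\{\delta\le t\}\lesssim t^b$. Since $b/2>s$, we can fix $p\in(1,2)$ and $\eps>0$ with
\begin{equation}\label{eq:param}
 \beta(1+\eps)<b,\qquad b\Big(\frac1p-\frac12\Big)>s+(4+8s)\eps .
\end{equation}
Fix an integer $N\ge M/\eps$. For $z\in\overline\B$, put $\rho(z)=(\delta(z)/4)^{1+\eps}$ and $z^*=(1-\rho(z))z$.

\begin{lem}\label{lem:damp}
There are functions $\phi_\lambda\in\cD_\beta^\infty$, $0<\lambda\le1$, such that $\phi_\lambda\to1$ weakly in $\cD_\beta$ as $\lambda\to0$, and
\[
 |\phi_\lambda(z)|\lesssim(1+\lambda u(z^*))^{-N},\qquad z\in\overline\B\setminus E .
\]
\end{lem}

\begin{proof}
Let $F$ be holomorphic with $\re F=u$, and put $\Phi=\log(1+\lambda F)$. Then $|\im\Phi|\le\pi/2$ and $\Phi=\overline{\Phi(0)}+2iP(\im\Phi)$. We truncate this formula by setting
\[
 \Omega=\{w\in\B:1-|w|\ge\rho(w)\},\qquad
 \Psi=\overline{\Phi(0)}+2iP(1_\Omega\im\Phi).
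\]
All constants in this proof are independent of $\lambda$.

For $w\in\Omega$ and $z\in\overline\B$, we have $d(z,w)\gtrsim\rho(z)$. Indeed, this is clear if $d(z,w)>\delta(z)/4$. Otherwise $\delta(w)\ge\delta(z)/4$, and so $d(z,w)\ge1-|w|\ge\rho(w)\gtrsim\rho(z)$. We also have $d(z,w)\ge1-|z|$. The derivatives of order $j$ of the kernel of $P$ are $O(d(z,w)^{-n-1-j})$, so \eqref{eq:vol} gives
\begin{equation}\label{eq:Psi}
 |\nabla^j\Psi(z)|\lesssim(\rho(z)+1-|z|)^{-j},\qquad j\ge1 .
\end{equation}
In particular $\Psi$ extends continuously to $\overline\B\setminus E$. On the segment from $z$ to $z^*$ we have $\delta\asymp\delta(z)$, so $|\Psi(z)-\Psi(z^*)|\lesssim1$.

If $w\notin\Omega$ and $d(z^*,w)\le t$, then $1-|w|<\rho(w)\lesssim\rho(z)+t^{1+\eps}$. Moreover $d(z^*,w)\ge\rho(z)$ for every $w$. Summing over dyadic $t$ and using \eqref{eq:vol}, we get
\[
 |\Psi(z^*)-\Phi(z^*)|\lesssim\int_{\B\setminus\Omega}\frac{dv(w)}{d(z^*,w)^{n+1}}
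 \lesssim\sum_{\rho(z)\le t\le2}\Big(\frac{\rho(z)}t+t^\eps\Big)\lesssim1 .
\]
Thus $\phi_\lambda=e^{-N\Psi}$ satisfies the stated pointwise estimate, and in particular it is uniformly bounded.

By \eqref{eq:Psi}, $|R^k\phi_\lambda(r\zeta)|\lesssim(\rho(\zeta)+1-r)^{-k}$. Hence \eqref{eq:norm} and \eqref{eq:param} give
\[
 \|\phi_\lambda\|_\beta^2\lesssim1+\int_\Sp\delta^{-\beta(1+\eps)}\,d\sigma<\infty .
\]
As $\lambda\to0$, dominated convergence gives $\Psi\to0$ pointwise. The weak convergence follows.
\end{proof}

Let $L$ annihilate $[f]$, and fix $\lambda$. We claim that $\phi_\lambda g\in L^p(\sigma)$. Let $t$ be dyadic, and suppose that $t<\delta(\zeta)\le2t$ but $\zeta\notin X_{t,2\eps}$. Since $\rho(\zeta)\asymp t^{1+\eps}$, inequality \eqref{eq:Har} gives $u(\zeta^*)\gtrsim t^{-\eps}$. Consequently $|\phi_\lambda(\zeta)|\le C_\lambda t^{M}$. By Proposition~\ref{prop:key}(i), $\phi_\lambda g$ is bounded on the set of all such points. On the remaining sets, H\"older's inequality and Proposition~\ref{prop:key}(ii) give
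\[
 \|\phi_\lambda g\|_{L^p(X_{t,2\eps})}\lesssim t^{\,b(1/p-1/2)-s-(4+8s)\eps}.
\]
This is summable over dyadic $t$ by \eqref{eq:param}. Since $\sigma(E)=0$, the claim follows.

Let $\psi\in\cD_\beta^\infty$. By \eqref{eq:chi} and \eqref{eq:tame}, the functions $\chi_t\phi_\lambda\psi$ are bounded in $W^s$ as $t\to0$. They tend to zero in $L^2$, and hence weakly in $W^s$. Therefore
\[
 L(\phi_\lambda\psi)=\int_\Sp\phi_\lambda\psi\overline g\,d\sigma .
\]
The right-hand side is continuous in $\psi$ for the norm of $H^{p'}$, where $p'=p/(p-1)$. It vanishes on the polynomial multiples of $f$, which approximate $1$ in $H^{p'}$. So $L(\phi_\lambda)=0$. Letting $\lambda\to0$ gives $L(1)=0$, and thus $1\in[f]$. \qed

\subsection{Proof of part (b)}
Only sufficiency needs proof. Fix $\dimM E<a<\theta<1$. For each $j\geq0$, choose a maximal $2^{-j}$-separated subset of $E$ and give each of its points mass $2^{-ja}$. The sum of all these masses is a finite measure $\nu$ that gives mass $\gtrsim t^a$ to every $d$-ball of radius $t\le2$ centered on $E$. Following a familiar construction (compare \cite{BO}), put
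\[
 \Theta(z)=\int_E\frac{d\nu(\xi)}{(1-\langle z,\xi\rangle)^\theta}.
\]
The integrand lies in the sector $|\arg|\le\theta\pi/2$. Hence
\[
 \re\Theta\asymp|\Theta|\asymp\int_Ed(z,\xi)^{-\theta}\,d\nu(\xi)\gtrsim\delta^{a-\theta},
 \qquad |\nabla^j\Theta|\lesssim\delta^{-j}|\Theta| .
\]
For $\lambda$ in a bounded subset of the right half-plane, it follows that
\[
 |R^k\Theta^{-\lambda}|\lesssim|\lambda|\,\delta^{\gamma-k},
 \qquad \gamma=\min\{(\theta-a)\re\lambda,\ \beta/4\}.
\]
The hypothesis on $\mathcal N_t(E)$ gives $\sigma\{\delta\le t\}\lesssim t^\beta$. So, by \eqref{eq:norm},
\[
 \|\Theta^{-\lambda}-\Theta(0)^{-\lambda}\|_\beta^2
 \lesssim|\lambda|^2\int_\Sp\delta^{2\gamma-\beta}\,d\sigma\lesssim\frac{|\lambda|^2}{\gamma}.
\]
By Lemma~\ref{lem:deform}, every $\Theta^{-m}$ with $m>0$ is cyclic. For large $m$, the function $h=\Theta^{-m}$ is Lipschitz and vanishes on $E$. Theorem~\ref{Main1} shows that $[f]$ contains the cyclic function $h^N$. \qed

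\subsection{Proof of Corollary~\ref{Cor}}
The cyclicity statements follow from Theorem~\ref{Main2}. The noncyclicity statements follow from the usual capacity argument \cite{BS}, which we recall. If $n-\dim_HZ(f)<\beta<n$, Frostman's lemma gives a probability measure $\mu$ on $Z(f)$ with $\iint d^{\beta-n}\,d\mu\,d\mu<\infty$. The space $\cD_\beta$ has an equivalent norm with reproducing kernel $(1-\langle z,w\rangle)^{\beta-n}$. So the functionals $\psi\mapsto\int\psi_r\,d\mu$ are uniformly bounded. Their limit annihilates $[f]$ but not $1$. For $\beta>n$, evaluation at a point of $Z(f)$ is bounded. \qed

\section{Proof of Theorem~\ref{Main3}}

We first construct $E$, $f$ and $h$, and then prove noncyclicity, cyclicity and the statement about ideals, in that order. The set $E$ is a graph over a Cantor set, whose first coordinate varies far more slowly than its second. Hedenmalm \cite{Hed1} observed that outerness on the faces $\{\xi\}\times\D$ is a separate condition for generating ideals. Our $f$ is outer on every face, but different faces see different pieces of one singular inner function. For $\beta>1$, the norm of $\cD_\beta$ ties these faces together.

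\subsection{The construction}
Let $\mu$ be the fair coin-tossing measure on $\{0,1\}^{\mathbb N}$. A cylinder of generation $k$ is obtained by fixing the first $k$ digits. Put
\[
 y(\omega)=\exp\Big(i\sum_{k\ge1}\omega_k4^{-k^2}\Big),\qquad
 S_I(w)=\exp\Big(-\int_I\frac{d\mu(\omega)}{1-\overline{y(\omega)}w}\Big)
\]
for each cylinder $I$. The function $S_I$ is $e^{-\mu(I)/2}$ times a singular inner function with spectrum $y(I)$.

Let $I_0,I_1$ be the two children of $I$. The compact sets $y(I_0)$ and $y(I_1)$ are disjoint, so $|S_{I_0}|+|S_{I_1}|$ is bounded below on $\D$. Carleson's corona theorem gives $A_0,A_1\in H^\infty(\D)$ with $A_0S_{I_0}+A_1S_{I_1}=1$. Since $S_I=S_{I_0}S_{I_1}$, multiplying $\psi$ by this identity shows that
\begin{equation}\label{eq:corona}
 \dist(\psi,S_IH^2)\le K_k\max_{i=0,1}\dist(\psi,S_{I_i}H^2),\qquad \psi\in H^2(\D).
\end{equation}
Here $K_k\ge1$ depends only on the generation $k$ of $I$.

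Put $P_k=K_0K_1\cdots K_k$. Let $\ell_1=1/4$, and for $k\ge1$ choose
\[
 0<\ell_{k+1}\le\min\{\ell_k/4,\ 4^{-(k+1)^2},\ (2^kP_k)^{-k}\}.
\]
Then
\begin{equation}\label{eq:ell}
 P_k\,\ell_{k+1}^\gamma\le2^{-k}\qquad\text{whenever }k\gamma\ge1 .
\end{equation}
Define $x(\omega)=\exp(i\sum_k\omega_k\ell_k)$. The maps $x$ and $y$ are injective. Let $X$ and $Y$ be their ranges, and let $E$ be the range of $(x,y)$. All three sets have Minkowski dimension zero. For every $\eps>0$, the image of $\mu$ gives mass at least $c_\eps t^\eps$ to each ball of radius $t\le1$ centered on $E$.

Write $a=1-\overline{x(\omega)}z_1$ and $b=1-\overline{y(\omega)}z_2$, and set
\[
 F=\int\frac{d\mu}{a^{3/4}+b},\qquad
 G=\int\frac{d\mu}{a^{3/4}+b^{3/4}},\qquad
 h=G^{-4},\qquad f=he^{-F}.
\]
Let $\Delta=\dist(z,E)$, so that $|a|+|b|\ge\Delta$. Since $|\arg a^{3/4}|\le3\pi/8$ and $|\arg b|\le\pi/2$,
\begin{equation}\label{eq:sector}
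 |a^{3/4}+b|\asymp|a|^{3/4}+|b|\gtrsim\Delta,\qquad
 \re G\asymp|G|\asymp\int\frac{d\mu}{(|a|+|b|)^{3/4}}\ge c_\eps\Delta^{\eps-3/4}.
\end{equation}
The functions $F$ and $G$ are continuous on $\overline\D{}^2\setminus E$, and $\re F\ge0$. Put $V=\int(|a|^{-1/4}+|b|^{-1/4})\,d\mu$. Then $|\nabla F|\lesssim\Delta^{-2}V$ and $|\nabla G|\lesssim\Delta^{-3/2}V$. Taking $\eps=1/4$ in \eqref{eq:sector}, we obtain
\begin{equation}\label{eq:grad}
 |f|\le|h|\lesssim\Delta^2,\qquad |\nabla f|+|\nabla h|\lesssim V .
\end{equation}
By Minkowski's inequality, $V$ has bounded $L^2$ means on the tori $r\T^2$. Hence $f,h\in\cD_2(\D^2)$. Also $V\lesssim\dist(z,\partial\D^2)^{-1/4}$, so $f$ and $h$ are H\"older continuous of order $3/4$. Both have zero set $E$.

\subsection{Noncyclicity}
Iterating an inequality along the generations of a Cantor set is also the method of \cite{CFG,Mal}. The inequality used here is \eqref{eq:corona}.

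\begin{prop}
The function $f$ is not cyclic in $\cD_\beta(\D^2)$ for $\beta>1$.
\end{prop}

\begin{proof}
We may assume that $\beta\le2$. Put $\gamma=(\beta-1)/4$. Expand $\psi\in\cD_\beta(\D^2)$ in powers of $z_1$ and apply the Cauchy--Schwarz inequality. This shows that the traces $\psi(\xi,\cdot)$, $\xi\in\T$, are well defined in $H^2(\D)$, and that
\[
 \|\psi(\xi,\cdot)\|_{H^2}\lesssim\|\psi\|_\beta,\qquad
 \|\psi(\xi,\cdot)-\psi(\xi',\cdot)\|_{H^2}\lesssim|\xi-\xi'|^\gamma\|\psi\|_\beta .
\]
Consider the continuous seminorms
\[
 D_k(\psi)=\sup\big\{\dist\big(\psi(x(\omega),\cdot),S_IH^2\big):
 \ I\text{ of generation }k,\ \omega\in I\big\}.
\]
If $I$ has generation $k$, then $x(I)$ has diameter at most $2\ell_{k+1}$. So \eqref{eq:corona} implies
\begin{equation}\label{eq:rec}
 D_k(\psi)\le K_k\big(D_{k+1}(\psi)+C\ell_{k+1}^\gamma\|\psi\|_\beta\big).
\end{equation}

Now let $\psi=pf$, where $p$ is a polynomial. Fix $I$ of generation $k$ and $z_1\in x(I)$. As a function of $z_2$, $\psi(z_1,z_2)$ is the product of
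\[
 \widetilde S(z_2)=\exp\Big(-\int_I\frac{d\mu}{a^{3/4}+b}\Big)
\]
and a holomorphic function bounded by $\|p\|_\infty\|h\|_\infty$. On $I$ we have $|a|\le2\ell_{k+1}$. By \eqref{eq:sector}, the exponents of $\widetilde S$ and $S_I$ differ by at most $C\ell_{k+1}^{3/4}\dist(z_2,Y)^{-2}$. Both exponents have nonpositive real part, so
\[
 |\widetilde S-S_I|\lesssim\min\{1,\ell_{k+1}^{3/4}\dist(z_2,Y)^{-2}\}
 \le\ell_{k+1}^{3/32}\dist(z_2,Y)^{-1/4}.
\]
The last factor is in $L^2(\T)$ because $Y$ has Minkowski dimension zero. Hence $D_k(pf)\le C_p\ell_{k+1}^{3/32}$, and \eqref{eq:ell} gives $P_kD_k(pf)\to0$.

Iterating \eqref{eq:rec} and using \eqref{eq:ell} again, we obtain for $k\ge1/\gamma$
\[
 D_k(\psi)\le C\|\psi\|_\beta\sum_{j\ge k}P_j\ell_{j+1}^\gamma\le C2^{-k}\|\psi\|_\beta .
\]
The constant does not depend on $p$ or $k$, so this holds for every $\psi\in[f]$. However,
\[
 D_k(1)=\big(1-e^{-2^{-k}}\big)^{1/2}\asymp2^{-k/2}.
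\]
Therefore $1\notin[f]$.
\end{proof}

\subsection{Cyclicity}
\begin{prop}
Every power of $h$ is cyclic in $\cD_\beta(\D^2)$ for $\beta<2$.
\end{prop}

\begin{proof}
We may assume that $\beta>0$. By \eqref{eq:sector},
\[
 \frac{|\nabla G|}{|G|}\lesssim\Delta^{-\eps}\int\frac{|a|^{-1/4}+|b|^{-1/4}}{(|a|+|b|)^{3/4}}\,d\mu
 \lesssim\Delta^{-\eps}\int|ab|^{-1/2}\,d\mu .
\]
The $L^2$ mean of the right-hand side on $r\T^2$ is $O\big((1-r)^{-\eps}\log\frac e{1-r}\big)$. For $0<\beta<2$ we have
\[
 \|\psi\|_\beta^2\asymp|\psi(0)|^2+\int_0^1\|(R\psi)_r\|_{L^2(\T^2)}^2(1-r)^{1-\beta}\,dr .
\]
Taking $2\eps<2-\beta$, we see that $\log G\in\cD_\beta$. Now $R(G^{-\lambda})=-\lambda G^{-\lambda}R\log G$, and $|G^{-\lambda}|\le e^{C|\lambda|}$ when $\re\lambda>0$. So Lemma~\ref{lem:deform} applies with $\Theta=G$.
\end{proof}

For $\beta>2$, evaluation at a point of $E$ is bounded. Hence $\beta_c(h)=2$.

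\begin{prop}\label{prop:onevar}
There is an outer function $\psi_0\in A^\infty(\D)$, with zero set $X$, such that $\psi_0(z_1)/f$ and $\psi_0(z_1)/h$ belong to $\cD_2(\D^2)$ and to the bidisk algebra. Consequently, $f$ is cyclic in $\cD_\beta(\D^2)$ for $\beta<1$, and $f$ and $h$ are cyclic in $H^p(\D^2)$ for $p<\infty$.
\end{prop}

\begin{proof}
Let $U(z_1)=\int a^{-3/4}\,d\mu$. Then $U\in H^1(\D)$, and
\[
 \re U\asymp\int|a|^{-3/4}\,d\mu\gtrsim\dist(z_1,X)^{-1/2},\qquad
 |U^{(j)}|\lesssim\dist(z_1,X)^{-j-1}.
\]
Since $|F|+|G|\lesssim\re U$, there is $A>0$ with $|h|\ge|f|\ge e^{-A\re U}$. The function $\psi_0=e^{-3AU}$ is outer and smooth, and its zero set is $X$. The two quotients are bounded by $e^{-2A\re U}$, so they are continuous on $\overline\D{}^2$. By \eqref{eq:grad}, their gradients are $O(V)$, so they lie in $\cD_2$.

By Theorem~\ref{Main2}(b) with $n=1$, the function $\psi_0$ is cyclic in $\cD_\beta(\D)$ for $0<\beta<1$. This space is the subspace of $\cD_\beta(\D^2)$ of functions of $z_1$ alone. Lemma~\ref{lem:alg} now gives $1\in[\psi_0]\subset[f]$. The same argument works in $H^p$, because $\psi_0$ is outer.
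\end{proof}

\subsection{The ideals generated by $f$ and $h$}
We use two classical theorems on the disc algebra; see \cite[Chapter~6]{Hof}. By the Beurling--Rudin theorem, the closed ideal generated by an outer function consists of all functions vanishing on its zero set. By the theorems of Fatou and Rudin--Carleson, a compact subset of $\T$ of measure zero is a peak set, and every continuous function on it extends to an element of the disc algebra.

\begin{prop}
Each of $f$ and $h$ generates the closed ideal of all functions in the bidisk algebra that vanish on $E$.
\end{prop}

\begin{proof}
We treat $f$; for $h$, omit the factor $e^{-F}$. Let $\mathcal I$ be the closed ideal generated by $f$, and let $\pi$ be a peak function for $X$. By Proposition~\ref{prop:onevar} and the Beurling--Rudin theorem, $1-\pi(z_1)^m\in\mathcal I$ for all $m$.

Let $\xi=x(\omega_0)$. The function $f(\xi,\cdot)$ lies in the disc algebra and vanishes only at $y(\omega_0)$. We check that it is outer. The factor $h(\xi,\cdot)$ is outer, because $1/G(\xi,\cdot)$ is bounded and has positive real part. For $\omega\ne\omega_0$ we have $\re a^{3/4}>0$ at $z_1=\xi$. The integrand defining $F(\xi,\cdot)$ is then holomorphic on a neighborhood of $\overline\D$ and has positive real part. Since $\mu$ has no atoms, Tonelli's theorem shows that the mean of $\re F(\xi,\cdot)$ over $\T$ equals $\re F(\xi,0)$. So $e^{-F(\xi,\cdot)}$ is outer as well.

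Now let $\psi$ be a function in the bidisk algebra that vanishes on $E$, and let $\eps>0$. For each $\xi\in X$, the Beurling--Rudin theorem gives a polynomial $p$ with $\|\psi(\xi,\cdot)-pf(\xi,\cdot)\|_\infty<\eps$. The same $p$ works for nearby $\xi$. We can therefore partition $X$ into finitely many relatively open and closed sets $X_j$, with one polynomial $p_j$ for each. Let $\eta_j$ be an element of the disc algebra that equals $1_{X_j}$ on $X$. Then
\[
 \psi_1=\psi-f\sum_j\eta_j(z_1)p_j(z_2)
\]
has modulus less than $\eps$ on $X\times\overline\D$. Hence $\|\pi(z_1)^m\psi_1\|_\infty<\eps$ for large $m$. Since $\psi-\pi(z_1)^m\psi_1\in\mathcal I$, we conclude that $\psi\in\mathcal I$.
\end{proof}

The four propositions of this section together prove Theorem~\ref{Main3}.

\end{document}
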